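# Avalanche Exponents for the Hébraud–Lequeux Model under Quasistatic Loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the avalanche exponents of the $N$-site Hébraud–Lequeux model of amorphous plasticity under quasistatic loading. During a bounded amount of steady flow there are $N^{1/2+o(1)}$ avalanches, and the largest has size $N^{1/2+o(1)}$. For every $a\in(0,1/2)$, the number with size between $N^a$ and $2N^a$ is again $N^{1/2+o(1)}$. The size exponent is therefore $\tau=1$, a value previously supported only by simulations and heuristics. Exact finite-size scaling nevertheless fails: avalanches of size $o(\sqrt{N\log\log N})$ carry a vanishing fraction of the plastic activity. We also show that the first avalanche has a logarithmic tail with an explicit exponent.

**MSC2020.** Primary 60K35; secondary 60H20, 82C22.

**Keywords.** Hébraud–Lequeux model, avalanche, self-exciting system, stochastic Volterra equation, square-root boundary.

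## 1. Introduction

We study avalanches in the Hébraud–Lequeux model [7], the basic mean-field description of plastic flow in amorphous solids. There are $N$ sites. Each carries a real stress and is either *stable* or *unstable*. Given $\alpha>0$, the quasistatic dynamics has two rules.

- **(D1)** *Plastic event.* One unstable site is reset to stress $0$ and becomes stable. Every other stable site receives an independent centred Gaussian kick of variance $2\alpha/N$. A site whose stress leaves $(-1,1)$ becomes unstable, and remains so until it is reset.
- **(D2)** *Loading.* Whenever no site is unstable, all stresses are raised by the least amount that brings one of them to $1$. That site becomes unstable.

An *avalanche* is the run of plastic events between two consecutive loadings, and its *size* is their number. We take $\alpha<1/2$, the range in which the material has a yield stress. The size distribution is expected to decay like $s^{-\tau}$ up to a cutoff that grows with $N$. The problem is to find $\tau$ and the cutoff; see [12, 16] for reviews.

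If avalanches are triggered at randomly chosen sites, the number of unstable sites behaves like a centred random walk and $\tau=3/2$. Jagla [8] observed that rule (D2) changes the answer. The density of sites vanishes linearly at the threshold, so a shift of all stresses destabilizes on the order of $\sqrt r$ extra sites during the next $r$ events. The walk then faces a square-root boundary with a random coefficient, and its exponent depends on that coefficient [17]. For a one-threshold version of the model, this picture and simulations gave an effective exponent between $1.1$ and $1.2$, which in the heuristic decreases slowly with the size. Parley and Sollich [13] developed the mapping further, and the review [16] records $\tau\approx1$. A mean size of order $\sqrt N$ is predicted in [8]; see also [11].

Jagla's mapping restarts each avalanche from a fresh profile. In the actual system, the influence of a past loading decays only like the inverse square root of its age, so successive avalanches interact. The mathematical literature treats the limiting PDE and its particle approximations [2, 3]. We know of no rigorous result on the avalanches.

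We prove that $\tau=1$ and that the cutoff exponent is $1/2$ for the interacting system (Theorem 3.2). We then show that the cutoff is of strictly larger order than $\sqrt N$ (Theorem 3.3), and we compute the logarithmic tail of the first avalanche (Theorem 3.4).

The main step is to show that the accumulated load stays within $N^{-1/2+o(1)}$ of a linear function of the number of events (Theorem 3.1). We write the number of unstable sites as a half-integral of the load fluctuation plus martingale noise, and apply a maximum principle through the resolvent of the kernel. The representation cannot exclude a burst of loadings in a short time. That is done separately, by a convexity argument that weighs the gain at one threshold against the loss at the other.

Several techniques come from elsewhere. Volterra equations with martingale forcing and their resolvents are standard tools for nearly critical Hawkes processes [9, 18]. Our test function is a version of the classical integral equations for Brownian first passage [14]. Conditioning on the absorption history is used for fronts driven by absorbed particles in [5]; see also [4].

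***Organization of this paper.*** Section 2 sets up the particle system and collects auxiliary facts. Section 3 states the results and Section 4 proves them. One elementary lemma is proved in the appendix.

***Notation.*** A quantity is *negligible* if it is $O(N^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. The constants $c,C>0$ depend only on $\alpha$ and on the horizon $\Theta$ introduced below, and $N$ is always large. We write $\Delta x_n=x_n-x_{n-1}$ and $f*g(t)=\int_0^tf(t-s)g(s)\,ds$.

## 2. Preliminaries

### 2.1 The stationary profile

Multiply all stresses by $M:=\sqrt{N/(2\alpha)}$. The kicks are then standard Gaussian and the thresholds are $\pm M$. Let $v>0$ solve $\tanh v=2\alpha v$, and put
$$\varepsilon:=v/M,\qquad p_\pm:=\tfrac12(1\pm\tanh v),\qquad \bar p:=p_+-p_->0 .$$
The Green function from $0$ of Brownian motion with drift $\varepsilon$, killed at $\pm M$, is
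$$\rho(x)=\frac{p_+}{\varepsilon}\big(1-e^{-2\varepsilon(M-x)}\big)\ \text{ on }[0,M],\qquad \rho(x)=\frac{p_-}{\varepsilon}\big(e^{2\varepsilon(M+x)}-1\big)\ \text{ on }[-M,0].$$
It solves $\frac12\rho''-\varepsilon\rho'=-\delta_0$, has total mass $M^2\tanh(v)/v=N$, and satisfies
$$\rho(\pm(M-x))=2p_\pm x+O(\varepsilon x^2).\tag{2.1}$$
This is the steady state of the Hébraud–Lequeux equation at vanishing shear rate; see [1]. **We start from $N$ stable sites with independent stresses of density $\rho/N$.**

### 2.2 Representation by lives

Time $n$ is the moment after the $n$-th plastic event and the loading, if any, that follows it. The first loading takes place at time $0$. Let $L_n$ be the total load up to time $n$, with $L_n=0$ for $n<0$. Let $0=n_0<n_1<\cdots$ be the loading times, so that the avalanche sizes are $S_k:=n_k-n_{k-1}$.

A *life* is a period during which a site is stable. The $N$ initial lives have birth time $b_i=0$ and initial stress $\zeta_i$. At each time $n\ge1$ one further life is born, with $b_i=n$ and $\zeta_i=0$. Give the lives independent Brownian motions $B_i$, and let $(\mathcal F_t)$ be generated by these and the $\zeta_i$. The stress of life $i$ is
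$$X_i(n)=\zeta_i+B_i(n)-B_i(b_i)+L_n-L_{b_i-1},$$
and the life *ends* at $e_i:=\min\{n\ge b_i:|X_i(n)|\ge M\}$. It is *active* at time $n$ if $b_i\le n<e_i$.

Let $A^\pm_n$ count the lives that have ended at the threshold $\pm M$ by time $n$, and let $A=A^++A^-$. The number of unstable sites satisfies
$$Q_n=A_n-n\ge1,\qquad Q_n=1\ \text{ at loading times.}\tag{2.2}$$
Finally, put
$$\ell_n:=L_n-\varepsilon n,\qquad W_i(t):=\zeta_i+B_i(t)-B_i(b_i)+\varepsilon(t-b_i),\qquad Y_i(t):=W_i(t)-(L_{b_i-1}-\varepsilon b_i).$$
The paths $W_i$ are independent, and $X_i(n)=Y_i(n)+\ell_n$.

### 2.3 Auxiliary facts

Let $G$ be the standard Gaussian random walk. Put $Z_r:=\max_{0\le k\le r}G_k$ and $\mathfrak t_y:=\min\{k:y+G_k\le0\}$ for $y>0$. We use the following classical facts, valid for $r\ge1$ (see [6, Chapters XII and XVIII] and [10]):
$$c\sqrt r\le\mathbf EZ_r=\sqrt{2r/\pi}+O(1),\qquad \mathbf EZ_r^2=r+O(\sqrt r),\qquad \mathbf P(\mathfrak t_y>r)\asymp1\wedge\frac{1+y}{\sqrt r}.\tag{2.3}$$
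The function $h(y):=y-\mathbf E[y+G_{\mathfrak t_y}]$ is harmonic for the killed walk, with $h(y)=y+O(1)$ and $h(y)\asymp1+y$.

The transition density $q_r(x,y)$ of the killed walk is symmetric. Splitting the path into three parts gives
$$q_r(x,y)\le Cr^{-1/2}\,\mathbf P(\mathfrak t_x>r)\,\mathbf P(\mathfrak t_y>r).\tag{2.4}$$
By symmetry and harmonicity, $\int h(y)\mathbf P(\mathfrak t_y=k)\,dy$ does not depend on $k\geq 1$. Comparison with (2.3) identifies its value, and
$$\int_0^\infty2h(y)\,\mathbf P(Z_r\ge y)\,dy=r.\tag{2.5}$$

By Prékopa's theorem [15], marginals of log-concave functions are log-concave. Hence $q_r(\cdot,y)$ is unimodal, and this remains true for a moving deterministic barrier. If $f\ge0$ is unimodal, integration by parts gives
$$\Big|\int_{(0,R]}f\,d(\mu-\nu)\Big|\le3\sup f\cdot\sup_{x\le R}|\mu(0,x]-\nu(0,x]|.\tag{2.6}$$

**Lemma 2.1.** *Let $E_j'\subset E_j$, $j\le CN$, be events adapted to a filtration $(\mathcal G_j)$. Suppose that $\mathbf P(E_j'|\mathcal G_{j-1})\ge\varpi\,\mathbf P(E_j|\mathcal G_{j-1})-N^{-2}$ for some $\varpi\in(0,1]$. Then w.o.p.*
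$$\sum_j\mathbf 1_{E'_j}\ge\frac\varpi4\sum_j\mathbf 1_{E_j}-\log^2N.$$

*Proof.* We have $\mathbf E[\exp(\frac\varpi4\mathbf 1_{E_j}-\mathbf 1_{E_j'})|\mathcal G_{j-1}]\le1+N^{-2}$. Multiply these bounds and apply Markov's inequality. ∎

The next lemma is a quantitative law of the iterated logarithm. It is proved in the appendix.

**Lemma 2.2.** *Let $\Pi$ be a unit-rate Poisson process, let $\eta\in(0,1)$, and let $s\to\infty$.*

1. *If $a=\sqrt{(2-\eta)\log\log s}$, then $\Pi(r+a\sqrt r)\ge r$ holds for all integers $r\in[\log s,s]$ with probability at most $\exp(-(\log s)^{\eta/4})$.*
2. *If $a=\sqrt{(2+\eta)\log\log s}$, then it holds for all integers $r\in[a^4,s]$ with probability tending to $1$.*

## 3. Limit theorems for quasistatic avalanches

Fix $\alpha\in(0,1/2)$ and $\Theta>0$. We follow the system for $\Theta N$ events, which corresponds to a strain of order one. All counts, sums and maxima over $k$ refer to avalanches with $n_k\le\Theta N$.

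### 3.1 The loading process

The following heuristic explains the scales. By (2.1), a shift of size $d$ ends about $2\bar pd\sqrt{2r/\pi}$ extra lives within $r$ steps. Adding up the shifts suggests
$$Q_n\approx c_0\int_0^n(n-s)^{-1/2}\ell_s\,ds+\text{noise},\qquad c_0:=\bar p\sqrt{2/\pi}.$$
The noise has Brownian size, so its half-derivative is at most logarithmic. Since $\ell$ can increase only when $Q$ is minimal, it should remain of about that size. During an avalanche $\ell$ decreases at rate $\varepsilon\asymp N^{-1/2}$, which limits the duration to about $\sqrt N$.

**Theorem 3.1.** *For every $\delta>0$, w.o.p. $\max_{n\le\Theta N}|L_n-\varepsilon n|\le N^\delta$.*

### 3.2 Avalanche exponents

**Theorem 3.2.** *For every $\delta>0$ and $a\in(0,1/2)$, the following hold w.o.p.*

1. *The number of avalanches and the size of the largest one both lie in $[N^{1/2-\delta},N^{1/2+\delta}]$.*
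2. *We have $N^{1/2-\delta}\le\#\{k:N^a<S_k\le2N^a\}\le N^{1/2+\delta}$.*

A density proportional to $s^{-\tau}$ gives mass of order $s^{1-\tau}$ to $(s,2s]$. Part (2) thus says that $\tau=1$ throughout the scaling range.

### 3.3 Logarithmic corrections

**Theorem 3.3.** *W.o.p., for all $x>0$,*
$$\frac1N\sum_kS_k\,\mathbf 1\big\{S_k\le x\sqrt{N\log\log N}\big\}\le Cx+o(1).$$

In particular, the size of the avalanche containing a uniformly chosen plastic event, divided by $\sqrt N$, tends to infinity in probability. This rules out a scaling form $s^{-\tau}f(s/\sqrt N)$ with rapidly decaying $f$.

**Theorem 3.4.** *For each $s$ the limit $\lim_{N\to\infty}\mathbf P(S_1>s)$ exists. As $s\to\infty$, it equals*
$$(\log s)^{-\kappa+o(1)},\qquad \kappa:=\frac{\pi p_+}{4\bar p^{\,2}}=\frac{\pi(1+\tanh v)}{8\tanh^2v}.$$

This gives the asymptotics of the kind of mixture of power laws that is evaluated numerically in [8, eq. (8)]. It is consistent with the slowly decreasing effective exponent found there.

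**Remark 3.5.** The results concern a bounded strain starting from the macroscopic steady state, not the invariant law of the finite chain. The convention in (D1) that unstable sites cannot be restabilized is that of [8], and our proofs depend on it. We do not prove that $\sqrt{N\log\log N}$ is the exact order of the cutoff.

## 4. Proofs

It suffices to consider $\delta<1/100$. Put $K:=N^\delta$. W.o.p., for all lives born before $2\Theta N$ and all $s,t\le2\Theta N$,
$$|B_i(t)-B_i(s)|\le\log N\sqrt{1\vee|t-s|},\qquad L_0\le\log N.\tag{4.1}$$
We use these bounds freely in pathwise arguments.

### 4.1 Proof for Theorem 3.1

Let $\theta:=\min\{n\ge0:|\ell_n|>K\}$ and $\mathcal T:=\{0\le n\le\Theta N:n<\theta\}$. We must show that $\theta>\Theta N$ w.o.p.

#### 4.1.1 Profile and flux

Let $F_n^\pm(x)$ be the number of lives active at time $n$ within distance $x$ of $\pm M$.

**Lemma 4.1.** *W.o.p., for all $m\le n$ in $\mathcal T$,*
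$$|F_n^\pm(x)-p_\pm x^2|\le CK(x+K)+C\varepsilon x^3\qquad\text{if }0\le x\le M/4,\tag{4.2}$$
$$|A^\pm_n-A^\pm_m-p_\pm(n-m)|\le CK(\sqrt{n-m}+K)\qquad\text{if }n-m\le\sqrt N.\tag{4.3}$$
*Consequently $F^\pm_n(x)\le C(x+K)^2$ for all $x\ge0$, and $A_n-A_m\le C(n-m+K^2)$.*

*Proof.* Before time $\theta$ we have $|X_i-W_i|\le2K+\varepsilon$. Hence $F_n^\pm(x)$ lies between two counts, corresponding to $M'=M-3K$ and $M'=M+3K$. Each is the number of paths $W_i$ that stay in $(-M',M')$ up to time $n$ and finish within distance $x+O(K)$ of $\pm M$.

These counts are sums of independent indicators. To find their means, replace the births at integer times by births at unit rate. The error is at most the total variation in time of the probability that one newborn path is counted. By Brownian scaling this is $O(1)$, since the target is at distance at least $M/2$ from the origin.

The resulting density $u$ solves $u_t=\frac12u''-\varepsilon u'+\delta_0$ on $(-M',M')$ with zero boundary values. The formulas for $\rho$, extended beyond $\pm M$, solve the same equation and are $O(K)$ within $3K$ of $\pm M$. The maximum principle gives $|u-\rho|\le CK$. Now (2.1) and Bernstein's inequality give (4.2) for integer $x$, and monotonicity gives it for all $x$.

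For (4.3), put $r=n-m$ and note that $0\le L_n-L_m\le3K$. Only lives active at $m$ and within $M/4$ of a threshold can end there by time $n$. Given $\mathcal F_m$, the increment of $A^\pm$ therefore lies between two sums of independent indicators with means $\mathbf EF_m^\pm(Z_r+j)$, $j=-3K,3K$, up to negligible terms. By (4.2) and (2.3), these means are $p_\pm r+O(K(\sqrt r+K))$. Apply Bernstein's inequality again. ∎

#### 4.1.2 The load in a short window

Put $U:=\lfloor K^{12}\rfloor$ and $J:=K^{1/2}$.

**Proposition 4.2.** *W.o.p., $L_n-L_{n-U}\le CJ\log N$ for all $n\le\theta\wedge\Theta N$.*

*Proof.* It suffices to prove the following claim. If $n\le\theta\wedge\Theta N$ is a loading time, $1\le u\le n\wedge U$ and $m=n-u$, then
$$L_{m+\lceil u/2\rceil}-L_m\le CJ.\tag{4.4}$$
Indeed, apply (4.4) at the last loading time of the window, with $u$ replaced successively by $\lfloor u/2\rfloor$. Then sum, adding $L_0$ if necessary.

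*Step 1: deterministic schedules.* Fix $n$ and $u$. There are two cases.

- If $m\ge\sqrt N$, let $m_0=m-\lfloor\sqrt N\rfloor$ and consider the lives active at $m_0$. Put $x_i=X_i(m_0)$ and $\Lambda_k=L_k-L_{m_0}$. We condition on $\mathcal F_{m_0}$ and assume (4.2) at time $m_0$.
- Otherwise let $m_0=0$ and consider the initial lives. Put $x_i=\zeta_i$ and $\Lambda_k=L_k$. We do not condition.

A *schedule* is a nondecreasing sequence $(\lambda_k)_{m_0\le k\le n}$ in $J\mathbb Z\cap[0,3K]$ with $\lambda_{m_0}=0$. Put $X_i^\lambda(k):=x_i+B_i(k)-B_i(m_0)+\lambda_k$. Let $\mathcal N(\lambda)$ count the lives for which, for one of the two signs,

- $\pm x_i>M/2$,
- $\pm X^\lambda_i(k)<M-J$ for all $m_0\le k\le m$, and
- $\pm X^\lambda_i(k)\ge M+J$ for some $k\in(m,n]$.

This is a sum of independent indicators.

Suppose $n\le\theta$ is a loading time, and take the *realized* schedule $\lambda_k=J\lfloor(\Lambda_k\wedge3K)/J\rfloor$. Since $\Lambda_{n-1}\le2K+C$, the cap $3K$ can act only at $k=n$. Every life counted is active at time $m$ and has ended by time $n$. For the lower threshold and $k=n$, this follows by looking at the stress just before the loading. By (2.2), the realized schedule therefore satisfies
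$$\mathcal N(\lambda)\le A_n-A_m\le u.\tag{4.5}$$

*Step 2: the density at time $m$.* Fix a deterministic schedule. Let $q^\pm(x,y)$ be the transition density, from time $m_0$ to time $m$, of the distance $M-J\mp X^\lambda$ killed on leaving $(0,\infty)$. Put
$$m'=m-m_0,\qquad \beta_j=\lambda_m-\lambda_{m-j},\qquad \mathfrak t^\pm=\min\{j\le m':y+G_j\pm\beta_j\le0\},$$
with $\min\emptyset=\infty$. Time reversal and optional stopping give
$$\int_0^\infty xq^\pm(x,y)\,dx=\mathbf E[y+G_{m'}\pm\beta_{m'};\,\mathfrak t^\pm>m']\ge y\pm\mathbf E\beta_{\mathfrak t^\pm\wedge m'}\ge y\pm g(y),$$
where $g(y):=\mathbf E\beta_{\mathfrak t_y\wedge m'}\in[0,3K]$. The last inequality holds because $\beta$ is nondecreasing and $\mathfrak t^-\wedge m'\le\mathfrak t_y\wedge m'\le\mathfrak t^+\wedge m'$.

We deduce that the mean density of surviving lives at distance $y\le K^7$ is at least
$$2p_\pm(y\pm g(y))-CK^2N^{-1/4}(y+K).\tag{4.6}$$
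Initial distances above $R:=N^{1/4}\log N$ contribute negligibly.

In the first case, (4.2) shows that the counting function of the initial distances differs from $p_\pm x^2$ by at most $CKR$ on $[0,R]$. Also
$$\sup_xq^\pm(x,y)\le Cm'^{-1/2}\,\mathbf P(\mathfrak t_{y+3K}>m'/2)\le C(y+K)/m'.$$
So (4.6) follows from (2.6). In the second case, (2.1) shows that the initial distances have mean density at least $2p_\pm x(1-C\varepsilon R)$ on $[0,R]$. This gives (4.6) directly, including when $m'=0$.

*Step 3: the mean count.* Put $Z^\pm:=\max_{0\le k\le u}\big(G_k\pm(\lambda_{m+k}-\lambda_m)\big)$. A survivor at distance $y$ is counted with probability $\mathbf P(Z^\pm\ge y+2J)$. Integrate (4.6) against this probability. The error term contributes $O(K^{14}N^{-1/4})=o(1)$. The terms containing $g$ have a nonnegative sum, because $Z^+\ge Z^-$ and $p_+>p_-$. Hence
$$\mu:=\mathbf E\mathcal N(\lambda)\ge\mathbf E\big[p_+(Z^+-2J)_+^2+p_-(Z^--2J)_+^2\big]-1.$$

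Let $\Gamma:=Z^+-Z_u\ge0$. Evaluating both maxima at the maximizer of $G$ gives $Z^++Z^-\ge2Z_u$. Thus $(Z_u-\Gamma)_+\le Z^-\le Z_u$. Using $(z-2J)_+^2\ge z^2-4Jz$ for $z\ge0$, we obtain
$$\mu\ge\mathbf E\big[Z_u^2+2\bar pZ_u\Gamma+\tfrac12p_+\Gamma^2-4JZ_u\big]-8J^2-1.$$

Put $\lambda_*:=\lambda_{m+\lceil u/2\rceil}-\lambda_m$. With probability at least $c$, the walk attains its maximum at a time at least $\lceil u/2\rceil$ and $Z_u\ge c\sqrt u$. On this event $\Gamma\ge\lambda_*$. By (2.3),
$$\mu\ge u+c\lambda_*(\sqrt u+\lambda_*)-CJ(\sqrt u+J).$$

*Step 4: a union bound.* If $\lambda_*\ge C_1J$ for a large constant $C_1$, then $\mu\ge u+J(\sqrt u+J)$. Chernoff's bound gives
$$\mathbf P(\mathcal N(\lambda)\le u)\le e^{-(\mu-u)^2/(2\mu)}\le e^{-cK}.$$
There are at most $N^{3\sqrt K+C}$ triples $(n,u,\lambda)$. By (4.5), w.o.p. the realized schedule thus has $\lambda_*<C_1J$. Since $\Lambda_m\le2K+C$, the cap is then inactive at time $m+\lceil u/2\rceil$, and (4.4) follows. ∎

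#### 4.1.3 Stochastic Volterra representation

Put $\bar n:=\max\mathcal T$, $\ell(t):=\ell_{\lceil t\rceil}$ and $\mathsf a(t):=t^{-1/2}$. Note that $\mathsf a*\mathsf a=\pi$.

**Proposition 4.3.** *W.o.p. there is a function $\eta$ on $[0,\bar n]$ such that, for all $t\le\bar n$,*
$$\big|Q_{\lceil t\rceil}-c_0\,\mathsf a*(\ell+\eta)(t)\big|\le K^5,\qquad|\eta(t)|\le C\log^3N+\frac CM\,\mathsf a*|\ell|(t).\tag{4.7}$$

*Proof.* *Step 1: a test function.* Extend $e^{\varepsilon y}$ from $(-M,M)$ to a function $\tilde\chi$ that is odd about both $M$ and $-M$. Put $\chi(y):=e^{-\varepsilon y}\tilde\chi(y)$ and, with $B$ a Brownian motion,
$$w(t,y):=\mathbf E\chi(y+B_t+\varepsilon t)=e^{-\varepsilon y-\varepsilon^2t/2}\,\mathbf E\tilde\chi(y+B_t).$$
Then $w_t=\frac12w_{yy}+\varepsilon w_y$ on the whole line, and $w(t,\pm M)=0$. Inside the interval, $w$ is the survival probability of Brownian motion with drift $\varepsilon$. Since $\rho$ is the Green function,
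$$\int\rho(y)w(t,y)\,dy+\int_0^tw(s,0)\,ds=N.\tag{4.8}$$

The function $\chi-1$ vanishes on $(-M,M)$ and is $O(e^{\varepsilon|y|})$. Put $y^\circ:=(M-|y|)_+$. Differentiating the Gaussian kernel gives, for $t\le CN$, $|y|\le2M$ and $j,k\le2$,
$$|\partial_t^j\partial_y^k(w-1)|\le Ct^{-j-k/2}\exp\big(-(y^\circ)^2/(4t)\big).\tag{4.9}$$

Define $\phi_\pm(t):=\mp w_y(t,\pm M)$ and $\phi_0(t):=w_y(t,0)$. The function $\chi$ jumps by $\mp2$ at $\pm M$, and equals $-e^{-2\varepsilon(y\mp M)}$ just outside $\pm M$. With $\Phi$ the standard normal distribution function, it follows that
$$\phi_\pm(t)=\sqrt{2/(\pi t)}\,e^{-\varepsilon^2t/2}\mp2\varepsilon\Phi(\mp\varepsilon\sqrt t)+\text{remainder}.$$
The remainder and $\phi_0$ come from the part of $\chi'$ at distance at least $M$ from the starting point. Each is $M^{-1}$ times a fixed smooth function of $t/M^2$.

So each of the functions $r=\phi_\pm-\sqrt{2/\pi}\,\mathsf a$ and $r=\phi_0$ satisfies $|r|\le C/M$ and $|r'|\le C/(M^2\sqrt t)$. Abel inversion gives
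$$r=\mathsf a*\tilde r,\qquad\tilde r=\pi^{-1}\big(r(0)\mathsf a+r'*\mathsf a\big),\qquad|\tilde r|\le C\mathsf a/M.\tag{4.10}$$

*Step 2: Itô's formula.* Fix $n\in\mathcal T$. Apply Itô's formula to $w(n+1-t,Y_i(t))$ on $[b_i,e_i\wedge n]$, and sum over the lives with $b_i\le n$. The noise is
$$\mathcal M_n:=\sum_i\int_{b_i}^{e_i\wedge n}w_y(n+1-t,Y_i(t))\,dB_i(t)+\sum_{i:\,b_i=0}\big(w(n+1,\zeta_i)-\mathbf Ew(n+1,\zeta_i)\big).$$
By Lemma 4.1, for $t\le\bar n$ and $s\ge1$,
$$\sum_{i\text{ active at }\lfloor t\rfloor}\exp\big(-(Y_i(t)^\circ)^2/(4s)\big)\le C(s+K^2).\tag{4.11}$$
There are three kinds of boundary terms.

- *Active lives.* By (4.9) and (4.11), they contribute $N-Q_n+O(K^2)$.
- *Births.* By (4.8) and Taylor's formula, the centred initial terms aside, they contribute $N-\sum_{m=1}^n\phi_0(n+1-m)\ell_m+O(K^2)$. Replacing $L_{m-1}$ by $L_m$ here costs $O(L_n/M)=O(1)$.
- *Ended lives.* A life that ends at $\pm M$ at time $m$ has $Y_i(m)=\pm M+\xi_i-\ell_m$ with $|\xi_i|\le\log N$. It contributes $\pm\phi_\pm(n+1-m)(\ell_m-\xi_i)+O(K^2/(n+1-m))$. By Lemma 4.1 these errors sum to $O(K^4)$. The life ending at time $0$ contributes $O(1)$.

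Let $\Xi^\pm_m$ be the sum of the $\xi_i$ over the lives ending at $\pm M$ at time $m$. Put $z^\pm_m:=\ell_m(\Delta A^\pm_m-p_\pm)-\Xi^\pm_m$. With the kernels evaluated at $n+1-m$, we have shown that
$$Q_n=\sum_{m=1}^n\Big[\phi_+\cdot(p_+\ell_m+z_m^+)-\phi_-\cdot(p_-\ell_m+z_m^-)+\phi_0\cdot\ell_m\Big]-\mathcal M_n+O(K^4).\tag{4.12}$$

*Step 3: averaging $z^\pm$.* Divide $\{1,\dots,\bar n\}$ into blocks of length $\lceil K^4\rceil$. On a block, $\ell$ has total variation at most $3K$. By (4.3), the partial sums of $\Delta A^\pm-p_\pm$ over a block are $O(K^3)$. Summation by parts shows that the partial sums of $z^\pm$ over a block are $O(K^4\log N)$.

Let $\bar z^\pm$ equal, on each block, the block sum divided by $\lceil K^4\rceil$. Then $|\bar z^\pm|\le C\log N$, and all partial sums of $z^\pm-\bar z^\pm$ are $O(K^4\log N)$. The kernels have bounded variation on $[1,CN]$. So we may replace $z^\pm$ by $\bar z^\pm$ in (4.12) at cost $O(K^4\log N)$, and then replace sums by integrals at cost $O(K)$.

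By (4.10), the sum in (4.12) thus equals $c_0\,\mathsf a*(\ell+\eta_1)(t)+O(K^4\log N)$ for $t\in(n-1,n]$, where
$$|\eta_1|\le C\log N+CM^{-1}\mathsf a*|\ell|.$$

*Step 4: the noise.* Let $n,n+u\in\mathcal T$ and write $s=n+1-t$. The stochastic integral in $\mathcal M_{n+u}-\mathcal M_n$ has integrand $w_y(s+u,Y_i)-w_y(s,Y_i)\mathbf 1_{\{t\le n\}}$. When $s\le u$, bound the two terms separately by (4.9). When $s>u$, use the bound on $w_{yt}$. With (4.11), the quadratic variation is at most
$$C\int_1^{2u}\frac{s+K^2}{s}\,ds+C\int_u^\infty\frac{u^2(s+K^2)}{s^3}\,ds\le C(u+K^2\log N).$$

The remaining part of $\mathcal M_{n+u}-\mathcal M_n$ is a sum of independent bounded centred terms. Its variance is at most $u$, by (4.8) and the monotonicity of $w$ in time. Similarly, $\mathcal M_0$ has variance at most $1$. The exponential martingale inequality and Bernstein's inequality give, w.o.p.,
$$|\mathcal M_0|\le\log^2N,\qquad|\mathcal M_{n+u}-\mathcal M_n|\le C\log^2N\,(\sqrt u+K).$$

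Let $\widetilde{\mathcal M}$ interpolate $\mathcal M-\mathcal M_0$ linearly between the multiples of $\lceil K^2\rceil$ in $\mathcal T$, and be constant after the last one. It differs from $\mathcal M$ by $O(K\log^2N)$. Its increments over time $u$ are $O(\log^2N\cdot\min(u/K,\sqrt u))$. Abel inversion gives $\widetilde{\mathcal M}=\mathsf a*\eta_2$ with
$$\eta_2(t)=\frac{\widetilde{\mathcal M}(t)}{\pi\sqrt t}+\frac1{2\pi}\int_0^t\frac{\widetilde{\mathcal M}(t)-\widetilde{\mathcal M}(s)}{(t-s)^{3/2}}\,ds=O(\log^3N).$$
Take $\eta=\eta_1-\eta_2/c_0$. ∎

#### 4.1.4 A maximum principle

We now finish the proof of Theorem 3.1. The argument is deterministic, on the event of Propositions 4.2 and 4.3.

Put $f:=\ell+\eta$, $V:=\mathsf a*f$ and $R:=2K^5/c_0$. By (2.2) and (4.7), $V\ge-R$ everywhere and $V\le R$ at loading times. Fix $n\le\bar n$ and put
$$H:=J\log N+\sup_{t\le n}|\eta(t)|,\qquad\ell^*_n:=\max_{m\le n}|\ell_m|.$$
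We claim that
$$\ell^*_n\le CH.\tag{4.13}$$

Let $\mathsf r$ be the Mittag-Leffler probability density with Laplace transform $1/(1+K^5\sqrt z)$. It is the resolvent of the kernel $\mathsf a/(\sqrt\pi K^5)$. Taking Laplace transforms gives
$$\mathsf r*f=\frac{V-\mathsf r*V}{\sqrt\pi K^5},\qquad\int_t^\infty\mathsf r(s)\,ds=e^{t/K^{10}}\operatorname{erfc}(\sqrt t/K^5)\le\frac{K^5}{\sqrt{\pi t}}.$$
The mass of $\mathsf r$ beyond $U/2$ is $O(1/K)$, and $|\ell|\le K$. By Proposition 4.2, $\ell$ varies by $O(H)$ over any time interval of length $U/2$; this includes negative times, where we set $\ell=0$. Hence
$$\ell(t)=\frac{V(t)-\mathsf r*V(t)}{\sqrt\pi K^5}+O(H),\qquad t\le n.\tag{4.14}$$

*Upper bound.* At a loading time the numerator in (4.14) is at most $2R$. Between loading times $\ell$ decreases. Thus $\ell\le CH$ on $[0,n]$.

*Bound on $V$.* Let $t^*$ maximize $V$ on $[0,n]$. Since $V(t^*)\ge V(0)=0$, (4.14) gives $\ell(t^*)\ge-CH$. Between loadings $\ell$ decreases at rate $\varepsilon$, so $t^*$ lies within $CH/\varepsilon$ of a loading time. Also $|V(t)-V(s)|\le4\sup|f|\cdot|t-s|^{1/2}$. Therefore
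$$\sup_{t\le n}|V(t)|\le R+C(\ell^*_n+H)\sqrt{H/\varepsilon}.\tag{4.15}$$

*Lower bound.* Suppose that $\ell_m=-\ell_n^*\le-4H$ for some $m\le n$. Since $L$ is nondecreasing and $\ell_0\ge0$, we have $f\le-\ell_n^*/4$ on an interval of length $u=\lfloor\ell^*_n/(2\varepsilon)\rfloor$ that ends at $m$. On the other hand, $\int_0^tf=\pi^{-1}\mathsf a*V(t)$. So the integral of $f$ over this interval has modulus at most $C\sqrt u\sup|V|$. With (4.15) and $R\le\varepsilon^{-1/2}$, this gives $(\ell_n^*)^{3/2}\le C\ell_n^*H^{1/2}$. The claim (4.13) follows.

Combining (4.13) with (4.7), the nondecreasing function $\ell^*(t):=\ell^*_{\lceil t\rceil}$ satisfies
$$\ell^*\le CJ\log N+CM^{-1}\mathsf a*\ell^*\quad\text{on }[0,\bar n].$$
Multiply by $e^{-\gamma t/N}$ and take suprema. For a large constant $\gamma$, the last term can be absorbed, because $M^{-1}\int_0^\infty\mathsf a(s)e^{-\gamma s/N}ds\le C\gamma^{-1/2}$. We obtain $\ell^*_{\bar n}\le CJ\log N$.

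If $\theta\le\Theta N$, then $\theta=\bar n+1$, and Proposition 4.2 gives $|\ell_\theta|\le CJ\log N<K$. This contradicts the definition of $\theta$. ∎

From now on, Lemma 4.1 holds w.o.p. at all times up to $\Theta N$, and the total load is at most $C\sqrt N$.

### 4.2 Proof for Theorem 3.2(1)

During an avalanche $\ell$ decreases at rate $\varepsilon$. By Theorem 3.1, every avalanche lasts at most $CK\sqrt N$ steps, as does the unfinished one at the horizon. Hence there are at least $c\sqrt N/K$ avalanches.

For the upper bound, condition on $\mathcal F_{n-1}$, assuming (4.2) at time $n-1$, and on $n$ being a loading time. The kicked stresses are then independent. Each is conditioned to lie in $(-M,M)$, an event of probability at least $1/3$. By (4.2), the probability that one of them lies within $y\le1$ of $M$ is at most $CK^2y$. So $\Delta L_n\ge cK^{-2}$ with conditional probability at least $1/2$.

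Lemma 2.1 and the bound on the total load now give, w.o.p.,
$$\#\{k:n_k\le\Theta N\}\le CK^2\sqrt N.\tag{4.16}$$
The largest size is therefore at least $c\sqrt N/K^2$. Since $\delta$ is arbitrary, the proof is complete. ∎

### 4.3 The state after a long avalanche

Put $T:=\lfloor\sqrt N/K^3\rfloor$, and call an avalanche *long* if its size is at least $2T$. By (4.16), the other avalanches occupy at most $CN/K$ steps. So w.o.p. there are at least $c\sqrt N/K$ long avalanches.

For $(j+3)T\le\Theta N$, let $E_j$ be the event that (4.2) holds at time $jT$ and that the first loading time after $jT$ lies in $((j+1)T,(j+2)T]$. Distinct events $E_j$ concern distinct loading times. Every long avalanche, with at most $O(1)$ exceptions near the horizon, produces one of them. Hence w.o.p.
$$\sum_j\mathbf 1_{E_j}\ge\#\{\text{long avalanches}\}-C\ge c\sqrt N/K.\tag{4.17}$$

Fix $j$ and condition on $\mathcal F_{jT}$, assuming (4.2) at time $jT$. Let $I^\pm$ be the set of active lives at distance $y_i\le M/4$ from $\pm M$. For $i\in I^\pm$, put
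$$y_i(k):=y_i\mp\big(B_i(jT+k)-B_i(jT)\big),\qquad\tau_i:=\min\{k:y_i(k)\le0\}.$$
Suppose the load added after time $jT$ stays below $K$. Then, outside an event of negligible conditional probability, only lives of $I^\pm$ end in the next $3T$ steps, and they end at $\pm M$. We may therefore compute with the independent walks $y_i(\cdot)$.

Let $\mathcal H_k$ be generated by $\mathcal F_{jT}$ and the events $\{\tau_i=l\}$, $l\le k$. The first loading occurs after
$$\mathfrak k:=\min\{k:Q_{jT}+\#\{i:\tau_i\le k\}=k\}$$
steps, and $\mathfrak k$ is an $(\mathcal H_k)$-stopping time. Given $\mathcal H_k$, the positions $y_i(k)$ of the survivors are independent, with densities $f_i:=q_k(y_i,\cdot)/\mathbf P(\mathfrak t_{y_i}>k)$.

**Lemma 4.4.** *For $T<k\le2T$ we have $f_i(y)\le Ch(y)/T$ for all $y>0$. Moreover, with overwhelming conditional probability, for all such $k$,*
$$\sum_{i\in I^\pm,\ \tau_i>k}f_i(y)=2p_\pm h(y)\big(1+O(K^2/\sqrt T)\big),\qquad0<y\le\sqrt T.\tag{4.18}$$

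*Proof.* The first bound follows from (2.3) and (2.4). The left side of (4.18) is a sum of independent terms with mean $\sum_iq_k(y_i,y)$. Apply (2.6) and (4.2) on $(0,\sqrt T\log N]$, noting that $\sup_xq_k(x,y)\le Ch(y)/T$. The mean equals
$$2p_\pm\int_0^\infty xq_k(x,y)\,dx+O\big(h(y)K\log N/\sqrt T\big).$$
Since $x=h(x)+O(1)$, the integral is $h(y)+O(\mathbf P(\mathfrak t_y>k))=h(y)(1+O(T^{-1/2}))$.

Bernstein's inequality gives (4.18) for each fixed $(k,y)$. The functions $f_i$ and $h$ have bounded derivatives on $(0,\infty)$, being Gaussian convolutions. A union bound over a polynomially fine grid completes the proof. ∎

In the next two subsections we condition on $\mathcal H_k$, on the event that $\mathfrak k=k\in(T,2T]$ and (4.18) holds.

### 4.4 Proof for Theorem 3.2(2)

The upper bound follows from part (1). Put $s:=\lfloor N^a\rfloor$, and take $\delta$ so small that $K^4s\le T$. Let $E_j'$ be the event that $E_j$ holds and the avalanche starting at time $jT+\mathfrak k$ has size in $(s,2s]$. We show that its conditional probability is at least $e^{-C\sqrt{\log N}}$.

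Granting this, note that $E_j,E'_j\in\mathcal F_{(j+3)T}$. Lemma 2.1, applied to each residue class of $j$ modulo $3$, together with (4.17), gives w.o.p.
$$\sum_j\mathbf 1_{E'_j}\ge ce^{-C\sqrt{\log N}}\sqrt N/K.$$
This proves the theorem.

*Step 1: a large gap.* The load added at time $jT+k$ is $d:=\min\{y_i(k):i\in I^+,\ \tau_i>k\}$. Put $d_0:=(\log N)^{1/4}$. By Lemma 4.4 and independence, $d\in[d_0,d_0+1]$ with probability at least $e^{-Cd_0^2}$.

Condition on such a value of $d$ and on the life attaining it. The other lives remain independent. After the loading, and up to a factor $1+O(K^2/\sqrt T)$, the densities of their distances $y\le\sqrt T/2$ sum to $2p_+h(y+d)$ at the upper threshold. At the lower threshold they sum to $2p_-h(y-d)\mathbf 1_{\{y>d\}}$.

Let $\tau_i'$ be the further number of steps until life $i$ ends if no more load is added. Put $A'(r):=\#\{i:\tau_i'\le r\}$ and $\mu(r):=\mathbf EA'(r)$. The avalanche has size in $(s,2s]$ provided that
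$$A'(r)\ge r\ \text{ for all }r\le s,\qquad A'(2s)<2s.\tag{4.19}$$
By (2.5), the relation $h(y)=y+O(1)$ and the bound $K^4s\le T$, we have for $1\le r\le2s$
$$\mu(r)=r+2p_+d\,\mathbf EZ_r-2p_-\mathbf E\int_0^{Z_r}(y\wedge d)\,dy+O(\sqrt r).$$
Consequently
$$r+c_1d\sqrt r\le\mu(r)\le r+Cd\sqrt r.\tag{4.20}$$
Moreover $\mathbf P(\tau_i'\le2s)\le Cs/T=o(1)$, uniformly in $i$.

*Step 2: survival up to time $s$.* Introduce independent random signs $\epsilon_i$. Use symmetrization, and then the Doob and Khintchine inequalities conditionally on the $\tau'_i$. This gives
$$\mathbf E\max_{r\le r_0}|A'(r)-\mu(r)|^8\le2^8\,\mathbf E\max_{r\le r_0}\Big|\sum_i\epsilon_i\mathbf 1_{\{\tau_i'\le r\}}\Big|^8\le C\,\mathbf EA'(r_0)^4\le C\mu(r_0)^4.$$
So the probability that $|A'(r)-\mu(r)|>c_1d\sqrt r$ for some $r\in[r_0/2,r_0]$ is at most $C(d^{-8}+d^{-4}r_0^{-2})$. The sum over dyadic $r_0\le2s$ is $O(1/\log N)$. With probability $1-o(1)$, the first condition in (4.19) therefore holds and $A'(s)\le s+Cd\sqrt s$.

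*Step 3: extinction before time $2s$.* Given all the variables $\tau_i'\wedge(s+1)$, the increment $A'(2s)-A'(s)$ is a sum of independent indicators with parameters $o(1)$. Its conditional mean $\mu'$ has expectation $\mu(2s)-\mu(s)$ and variance $o(s)$. By (4.20), $\mu'=s+O(d\sqrt s)$ with probability $1-o(1)$.

Split the indicators into $j_0=\lceil C_2d^2\rceil$ groups, each with mean $\mu'/j_0+O(1)$. Each group has variance at least $s/(2j_0)\to\infty$. By the Berry–Esseen theorem, it falls below its mean by at least $\sqrt{s/(2j_0)}$ with probability at least $1/10$. With probability at least $10^{-j_0}$, all groups do so, and the total deficit is at least $\sqrt{sj_0/2}$. For $C_2$ large this forces $A'(2s)<2s$.

Thus (4.19) has probability at least $e^{-Cd^2}$. Together with Step 1, this gives the required bound. ∎

### 4.5 Proof for Theorem 3.3

Take $\delta=1/200$, $s:=\lfloor N^{1/10}\rfloor$ and $d:=c_2\sqrt{\log\log N}$, where $c_2$ is small. Let $E''_j$ be the event that $E_j$ holds and $L_{jT+\mathfrak k+s}-L_{jT}\ge d$. We show that its conditional probability tends to $1$.

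Let $A^*(r)$ count the survivors at step $k$ for which $\min_{0\le l\le r}y_i(k+l)\le d$. If $E''_j$ fails, then $A^*(r)$ counts every life that ends during steps $k,\dots,k+r$. By (2.2), this forces $A^*(r)\ge r$ for all $r\le s$.

By Lemma 4.4, each life is counted in $A^*(s)$ with probability at most $Cs/T$. By (4.18) and (2.3),
$$\mu^*(r):=\mathbf EA^*(r)\le r+C_3d\sqrt r\qquad\text{for }\log s\le r\le s.$$
Replace each life by a Poisson number of independent copies. By Le Cam's inequality, $(A^*(r))_{r\le s}$ is within total variation distance $Cs^2/T=o(1)$ of $(\Pi(\mu^*(r)))_{r\le s}$. Choose $c_2$ so that $C_3d\le\sqrt{\log\log s}$. Lemma 2.2(1) then shows that $E_j''$ fails with conditional probability $o(1)$.

Within a residue class modulo $3$, the events $E_j''$ involve load added in disjoint time intervals. Hence $\sum_j\mathbf 1_{E_j''}\le C\sqrt N/d$. By Lemma 2.1 and (4.17), w.o.p. there are at most $C\sqrt{N/\log\log N}$ long avalanches. Those of size at most $x\sqrt{N\log\log N}$ occupy at most $CxN$ steps. The avalanches that are not long occupy at most $CN/K$ steps. ∎

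### 4.6 Proof for Theorem 3.4

By (2.1), the distances of the initial stresses from $\pm M$ converge to independent Poisson processes with intensities $2p_\pm y\,dy$. Lives starting far from the thresholds do not affect the first $s$ steps in the limit. The limiting first load $d$ satisfies $\mathbf P(d>y)=e^{-p_+y^2}$.

Given $d$, and if no more load is added, the number of further lives that end within $r$ steps is distributed, as a process in $r$, like $\Pi(\mu_d(r))$, where
$$\mu_d(r)=\mathbf E\big[p_+(Z_r^2+2dZ_r)+p_-(Z_r-d)_+^2\big].$$
Thus $\mathbf P(S_1>s)$ converges to the probability that $\Pi(\mu_d(r))\ge r$ for all $r\le s$. We have
$$0\le\mu_d(r)-\mathbf EZ_r^2-2\bar pd\,\mathbf EZ_r\le d^2.\tag{4.21}$$
By (2.3), $2\bar pd\,\mathbf EZ_r=2c_0d\sqrt r+O(d)$. Fix a small $\eta>0$.

If $(2c_0d)^2\le(2-2\eta)\log\log s$, then $\mu_d(r)\le r+a\sqrt r$ for $r\ge\log s$, with $a$ as in Lemma 2.2(1). The conditional probability of survival is then at most $\exp(-(\log s)^{\eta/4})$.

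If $(2c_0d)^2\ge(2+2\eta)\log\log s$, then $\mu_d(r)\ge r+a\sqrt r$ for $r\ge a^4$, with $a$ as in Lemma 2.2(2). For $r<a^4$, (4.21) and (2.3) give $\mu_d(r)\ge r+ca\sqrt r$. By Chernoff's bound, these small values of $r$ contribute a failure probability of at most $a^4e^{-ca}$. The conditional probability of survival therefore tends to $1$.

The limit in the theorem thus lies between $\frac12(\log s)^{-\kappa(1+\eta)}$ and $2(\log s)^{-\kappa(1-\eta)}$ for large $s$, where $\kappa=p_+/(2c_0^2)=\pi p_+/(4\bar p^{\,2})$. Let $\eta\downarrow0$. ∎

## Appendix: Proof for Lemma 2.2

(1) Put $b=\lceil\log s\rceil$, $r_j=b^j$ and $t_j=r_j+a\sqrt{r_j}$ for $2\le j\le j_1:=\lfloor\log s/\log b\rfloor$. By Chernoff's bound, outside an event of probability $j_1e^{-cb}$, we have $\Pi(t_{j-1})\le t_{j-1}+\sqrt{r_j}$ for all $3\le j\le j_1$.

When these bounds hold, $\Pi(t_j)\ge r_j$ requires that the increment $\Pi(t_j)-\Pi(t_{j-1})$ fall below its mean by at most $(a+1)\sqrt{r_j}$. The increments are independent and have means $(1+o(1))r_j$. By the Berry–Esseen theorem, each violates its requirement with probability at least
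$$\Phi(-(1+o(1))a)-Cb^{-3/2}\ge(\log s)^{-1+\eta/3}.$$
The probability in question is thus at most $j_1e^{-cb}+\exp(-(j_1-2)(\log s)^{-1+\eta/3})$, which proves (1).

(2) Since $\mathbf Ee^{\gamma(t-\Pi(t))}\le e^{t\gamma^2/2}$ for $\gamma>0$, Doob's inequality gives
$$\mathbf P\Big(\sup_{t\le t_0}(t-\Pi(t))>x\Big)\le e^{-x^2/(2t_0)}.$$
Cover $[a^4,s]$ by $O(\eta^{-1}\log s)$ intervals $[r_0,(1+\eta/8)r_0]$. A failure in one of them implies that $t-\Pi(t)>a\sqrt{r_0}$ for some $t\le(1+\eta/4)r_0$. This has probability at most $(\log s)^{-(2+\eta)/(2+\eta/2)}$. The sum over all the intervals tends to $0$. ∎
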